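\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\DHm}{\mathrm{DH}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
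\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\med}{med}

\title[Weight-insensitive homogeneous Fano manifolds]{A Wang--Zhu theorem for flag varieties and the classification of weight-insensitive homogeneous Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete flag variety \(G/B\), with the action of a maximal torus, admits a weighted soliton for every weight whose weighted Futaki invariant vanishes.
It thus behaves like a toric manifold, although the torus action can have arbitrarily large complexity.
The same holds for every Fano split bundle of complete flags over a toric manifold. In particular, all these manifolds admit Kähler-Ricci solitons, and their canonical cones are Calabi-Yau.
Conversely, we show that products of projective spaces and complete flag varieties are the only homogeneous Fano manifolds that are weight-insensitive for a maximal torus.
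The proof combines the Steinberg module in characteristic \(p\) with a Harder-Narasimhan argument for a Courant bracket.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a Fano manifold with an action of an algebraic torus \(\bbT\). Let \(\Delta\) be its canonical moment polytope and \(\DHm\) the Duistermaat-Heckman measure on \(\Delta\).
A \emph{weight} is a smooth function \(g:\Delta\to\bbR_{>0}\). A \emph{\(g\)-soliton} is an invariant Kähler form in the anticanonical class such that
\[ \Ric(\omega)-\omega=i\partial\bar\partial\log g(\mu_\omega), \]
where \(\mu_\omega\) is the moment map.
Kähler-Einstein metrics, Kähler-Ricci solitons and Calabi-Yau cone metrics on the canonical cone all correspond to particular weights.
The existence of a \(g\)-soliton is governed by weighted K-polystability \cite{HL23,BLXZ}.
An elementary necessary condition is the vanishing of the weighted Futaki invariant along \(\bbT\), which reads
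\[ \int_\Delta \lambda\, g(\lambda)\,d\DHm(\lambda)=0. \]
We call such weights \emph{balanced}.
Apostolov, Lahdili and Legendre \cite[Problem~1.1]{ALL} pose the problem of describing, for a maximal torus, the balanced weights for which a soliton exists.

On a toric Fano manifold every balanced weight has a soliton. This is the weighted form \cite{HL23} of the theorem of Wang and Zhu \cite{WZ}.
Delcroix \cite{Del24} calls a \(\bbT\)-variety \emph{weight-insensitive K-polystable} if the weighted Futaki invariant is the only obstruction to weighted K-polystability. We shorten this to \emph{weight-insensitive}.
For toric varieties the reason is simple: all equivariant special test configurations are products.
L.~Wang \cite{Wang} found weight-insensitive examples with torus actions of complexity one and two.
Delcroix \cite{Del24} proved that all spherical Fano threefolds except one are weight-insensitive for the connected center of a Levi subgroup of their automorphism group. He also proved that quadrics of dimension at least three are not weight-insensitive for a suitable \(\bbC^*\)-action.
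So a transitive automorphism group does not suffice.

As explained in \cite{Del24}, the strongest form of the property concerns a maximal torus of \(\Aut(X)\), and the spherical methods of \cite{Del20} do not reach it, because a general weight breaks all the symmetry except the torus.
One then has to control all torus-invariant valuations, that is, essentially all valuations on a quotient of dimension \(\dim X-\dim\bbT\).
In this paper we decide weight-insensitivity for a maximal torus on all homogeneous Fano manifolds.
By a \emph{complete flag variety} we mean \(G/B\), with \(G\) semisimple of any type and \(B\) a Borel subgroup.

\begin{thm}\label{thm:classification}
Let \(X\) be a homogeneous Fano manifold and \(\bbT\) a maximal torus of \(\Aut(X)\). The following are equivalent:
\begin{enumerate}
\item \(X\) is \(g\)-K-polystable, and so admits a \(g\)-soliton, for every balanced weight \(g\);
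\item \(X\) is \(g\)-K-semistable for every balanced weight \(g\);
\item \(X\) is a product of projective spaces and complete flag varieties.
\end{enumerate}
If these conditions fail, then \(X\) is strictly \(g\)-K-semistable for some balanced weight \(g\).
\end{thm}

Extending a question of L.~Wang, Delcroix asks in \cite{Del24} for which \(\bbT\)-varieties the weighted optimal degeneration is independent of the weight.
Theorem~\ref{thm:classification} answers this for homogeneous manifolds and maximal tori.
A manifold as in (3) is polystable for every balanced weight, so it never has to degenerate.
Any other homogeneous manifold is its own optimal degeneration for \(g=1\), but not for a strictly semistable weight.

The positive part of Theorem~\ref{thm:classification} holds in a much larger class.
A \emph{split flag bundle} over \(Y\) is a bundle \(\mathcal P\times_{\bar T}G/B\), where \(\bar T\) is a maximal torus of the adjoint group of \(G\) and \(\mathcal P\to Y\) is a principal \(\bar T\)-bundle.
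If \(Y\) is a toric manifold with torus \(T_Y\), then the action of \(T_Y\) lifts to \(\mathcal P\), and \(T_Y\times\bar T\) acts on the total space.

\begin{thm}\label{thm:bundles}
Let \(X\) be a Fano manifold which is a split flag bundle over a projective toric manifold \(Y\).
Then \(\bbT=T_Y\times\bar T\) is a maximal torus of \(\Aut(X)\), and \(X\) is \(g\)-K-polystable for every balanced weight \(g\).
\end{thm}

\begin{cor}\label{cor:metrics}
Every \(X\) as in Theorem~\ref{thm:bundles} admits a Kähler-Ricci soliton, and its canonical cone admits a Ricci-flat Kähler cone metric.
It is Kähler-Einstein if and only if its Futaki invariant vanishes.
\end{cor}

When \(G\) is trivial, these are the results of Wang-Zhu \cite{WZ} and of Futaki-Ono-Wang \cite{FOW} for toric Fano manifolds.
Podestà and Spiro \cite{PS} obtained Kähler-Ricci solitons in the opposite situation, with a toric fiber over a homogeneous base. There the total space is spherical and the equation reduces to a real Monge-Ampère equation. No such reduction is available here in general.
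For a concrete example, take the bundle of complete flags in \(\cO(a_1)\oplus\dots\oplus\cO(a_r)\) over \(\bbP^k\).
If \(\sum_{i<j}|a_i-a_j|\le k\), the direct image of its anticanonical bundle is a sum of ample line bundles, so it is Fano.
The general \(\bbT\)-orbit has codimension \((r-1)(r-2)/2\).

All the positive results come from one inequality.
For an invariant divisorial valuation \(v\), let \(A(v)\) be its log discrepancy. Let \(S_v(\lambda)\) be the expected order of vanishing along \(v\) of anticanonical sections of weight \(\lambda\), as defined in Section~\ref{sec:recollections}.

\begin{thm}\label{thm:key}
Let \(v\) be a divisorial valuation on \(G/B\), invariant under a maximal torus. There exists a linear form \(\ell\) such that
\[ A(v)-S_v(\lambda)\ \ge\ \ell(\lambda)\qquad\text{for almost every }\lambda\in\Delta. \]
If equality holds almost everywhere, then \(v\) is, up to scaling, induced by a one-parameter subgroup of the torus.
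\end{thm}

Here is the idea of the proof.
For a set \(J\) of roots contained in a positive system, let \(H(J)\) be the order of the pole along \(v\) of the wedge product of the corresponding root vector fields, measured in the logarithmic tangent bundle.

We first show that \(H\) has a linear minorant, which provides \(\ell\).
For this we attach to \(v\) a self-dual lattice in \(\fg\otimes\bbC(G/B)\), compatible with the bracket of the action Courant algebroid of Li-Bland and Meinrenken \cite{LBM}.
We then argue in the spirit of Miyaoka's proof that a maximal destabilizing subsheaf of positive slope in a tangent bundle is a foliation \cite{Miy}.

Next, we bound \(S_v\) in terms of \(H\) by reducing modulo a large prime \(p\), where the sections of \(K_{G/B}^{(1-p)/2}\) form the Steinberg module.
This module was used to compute Frobenius invariants of complete flag varieties by Fakhruddin-Trivedi \cite{FT} and, in connection with Tian's alpha invariant, by Pande \cite{Pan}.
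We obtain one bound for each suitable ordering of a positive system.
Finally, a reflection argument shows that for almost every \(\lambda\) one of these orderings gives the required bound.

Theorem~\ref{thm:key} is proved in Sections~\ref{sec:lattice} and~\ref{sec:flags}, and the other homogeneous manifolds are treated in Section~\ref{sec:other}.
For the latter we produce unstable balanced weights, but we do not determine the full set of stable ones.

\section{Recollections on weighted K-stability and flag varieties}\label{sec:recollections}

\subsection{The valuative criterion}

Let \(X\) be a Fano manifold with an action of a torus \(\bbT\).
Write \(R_m=H^0(X,K_X^{-m})=\bigoplus_\lambda R_{m,\lambda}\) for the canonical weight decomposition, and set \(N_m=\dim R_m\).
Let \(v\) be a \(\bbT\)-invariant divisorial valuation.
For a subspace \(U\subset R_m\), put
\[ v(U)=\int_0^\infty\dim\{s\in U\mid v(s)\ge c\}\,dc. \]
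This is the sum of the values of \(v\) on any basis of \(U\) compatible with the filtration defined by \(v\).
The weak limits
\begin{align*}
\DHm&=\lim_{m\to\infty}\frac1{N_m}\sum_\lambda\dim R_{m,\lambda}\;\delta_{\lambda/m},\\
S_v\cdot\DHm&=\lim_{m\to\infty}\frac1{mN_m}\sum_\lambda v(R_{m,\lambda})\;\delta_{\lambda/m}
\end{align*}
exist: their integrals against a weight are the weighted volume and the unnormalized weighted expected vanishing order of \cite{HL23}.
Since \(v\le Cm\) on \(R_m\setminus\{0\}\), the second measure has a bounded density \(S_v\ge0\) with respect to the first.
The support of \(\DHm\) is \(\Delta\). We set
\[ \beta_g(v)=\int_\Delta\bigl(A(v)-S_v(\lambda)\bigr)\,g(\lambda)\,d\DHm(\lambda). \]

The manifold \(X\) is \(g\)-K-semistable if all \(\bbT\)-equivariant special test configurations have non-negative weighted Donaldson-Futaki invariant. It is \(g\)-K-polystable if moreover the invariant vanishes only for products.

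\begin{thm}[\cite{HL23,BLXZ}, see also \cite{Li}]\label{thm:YTD}
A non-trivial \(\bbT\)-equivariant special test configuration determines a \(\bbT\)-invariant divisorial valuation \(v\), and its weighted Donaldson-Futaki invariant is a positive multiple of \(\beta_g(v)\).
The manifold \(X\) is \(g\)-K-semistable if and only if \(\beta_g(v)\ge0\) for all \(\bbT\)-invariant divisorial valuations \(v\).
If \(\bbT\) is maximal, then \(X\) admits a \(g\)-soliton if and only if it is \(g\)-K-polystable.
\end{thm}

We say that \(v\) is \emph{linear} if there is a linear form \(\ell\) such that \(v(s)=mA(v)-\ell(\lambda)\) for all \(m\), all \(\lambda\) and all non-zero \(s\in R_{m,\lambda}\).
The filtration of \(R_m\) defined by a special test configuration is given by \(v-mA(v)\) \cite[Lemma~5.17]{BHJ}.
Hence the valuation of a special test configuration is linear exactly when the test configuration is the product defined by a one-parameter subgroup of \(\bbT\).

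\subsection{Complete flag varieties}\label{sec:notation}

Let \(G\) be semisimple and simply connected, with maximal torus \(T\), root system \(\Phi\) and Weyl group \(W\).
Fix positive roots \(\Phi^+\), with half sum \(\rho\) and cardinality \(n\). Let \(N\) and \(N^-\) be the corresponding maximal unipotent subgroups, and \(B^-=TN^-\).
Lie algebras are denoted by gothic letters, the Killing form by \(\langle\cdot,\cdot\rangle\), and the root vectors of a Chevalley basis by \(e_\alpha\).
For \(J\subset\Phi\) we put \(\fg_J=\bigoplus_{\alpha\in J}\bbC e_\alpha\).

We write \(F=G/B^-\), with base point \(o\).
The group \(\Aut^0(F)\) is the adjoint group of \(G\) \cite{Dem}.
We have \(K_F^{-1}=L^2\), where \(H^0(F,L)\) is irreducible of highest weight \(\rho\).
For \(w\in W\), let \(s_w\in H^0(F,L)\) be the extremal vector of weight \(w\rho\). It is invariant under \(wNw^{-1}\) and does not vanish on the open cell \(wN\cdot o\).
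An element \(a\in\fg\) acts on functions by the derivation \((\bar a\varphi)(x)=\frac{d}{dt}\big|_{t=0}\varphi(\exp(-ta)x)\).
By invariance under \(wNw^{-1}\), the anticanonical section \(\bigwedge_{\alpha\in w\Phi^+}\bar e_\alpha\) is a non-zero multiple of \(s_w^2\).

\section{The lattice associated with a valuation}\label{sec:lattice}

In this section \(v=\ord_E\) is a \(T\)-invariant divisorial valuation of \(K=\bbC(F)\), with valuation ring \(\cO\) and uniformizer \(z\).
For a complex vector space \(V\) we write \(V_K=V\otimes K\).
A \emph{lattice} in a \(K\)-vector space is the \(\cO\)-module generated by a basis.

The logarithmic vector fields form the lattice
\[ \cT=\{D\in\Der_\bbC(K)\mid v(D\varphi)\ge v(\varphi)\text{ for all }\varphi\in K\}. \]
In coordinates \((z,z_2,\dots,z_n)\) at a general point of \(E\), a basis is \(z\partial_z,\partial_{z_2},\dots,\partial_{z_n}\).
The lattice \(\cT\) is closed under the Lie bracket.
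It contains \(\bar a\) for all \(a\in\ft\), since the filtrations of the spaces \(H^0(F,L^k)\) by \(v\) are \(T\)-stable.

We use the following notation. Let \(V\) be a complex vector space with a basis \((e_i)\), and let \(\Lambda\subset V_K\) be a lattice.
For a set \(J\) of indices, let \(\Lambda_J=\Lambda\cap\bigoplus_{i\in J}Ke_i\), and define \(H_\Lambda(J)\in\bbZ\) by
\[ \det\Lambda_J=z^{H_\Lambda(J)}\,\cO\cdot\textstyle\bigwedge_{i\in J}e_i. \]
Since \(\Lambda_J\cap\Lambda_{J'}=\Lambda_{J\cap J'}\) and \(\Lambda_J+\Lambda_{J'}\subset\Lambda_{J\cup J'}\), the function \(H_\Lambda\) is submodular:
\[ H_\Lambda(J\cup J')+H_\Lambda(J\cap J')\le H_\Lambda(J)+H_\Lambda(J'). \]

\subsection{Construction of the lattice}

Let \(w\in W\), with representative \(\dot w\). Let \(\sigma_w\in G(K)\) be the rational map \(F\dashrightarrow\dot wN\) such that \(\sigma_w(x)\cdot o=x\).
The Maurer-Cartan form \(\theta_w(D)=\sigma_w^{-1}D\sigma_w\) is an isomorphism \(\Der_\bbC(K)\to\fn_K\).
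Let \(\cN_w=\theta_w(\cT)\), and let \(\cN_w^\vee\subset\fn^-_K\) be the dual lattice for the Killing form. Put
\[ \Lambda_w^0=\cN_w\oplus(\ft\otimes\cO)\oplus\cN_w^\vee. \]
This is a self-dual lattice in \(\fg_K\), and so is \(\Ad(\sigma_w)\Lambda^0_w\). The latter does not depend on the representative \(\dot w\).

\begin{lem}\label{lem:lattice}
The lattice \(\Lambda=\Ad(\sigma_w)\Lambda_w^0\) does not depend on \(w\), and it contains \(\ft\).
For every \(w\), the \(K\)-linear extension of \(a\mapsto\bar a\) maps \(\Lambda\cap(\fg_{w\Phi^+})_K\) isomorphically onto \(\cT\).
\end{lem}

\begin{proof}
It suffices to compare \(w\) and \(w'=ws_\alpha\) for a simple root \(\alpha\).
Write \(\sigma_w=\dot w\,n'\exp(xe_\alpha)\), where \(x\in K^\times\) and \(n'\) lies in the subgroup of \(N\) with roots \(\Phi^+\setminus\{\alpha\}\). This subgroup is normalized by \(s_\alpha\).
In the subgroup \(\SL_2\) attached to \(\alpha\), we have
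\[ \begin{pmatrix}1&x\\0&1\end{pmatrix}b=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&-1/x\\0&1\end{pmatrix},
\qquad\text{where } b=\begin{pmatrix}x&0\\-1&1/x\end{pmatrix}\in B^-(K). \]
Hence \(\sigma_{w'}=\sigma_wb\). With \(h_\alpha=[e_\alpha,e_{-\alpha}]\), we get for \(D\in\cT\) and \(h\in\ft\)
\begin{align}
\Ad(b)\theta_{w'}(D)&=\theta_w(D)+(Db)b^{-1}=\theta_w(D)+\frac{Dx}{x}\Bigl(h_\alpha-\frac{e_{-\alpha}}{x}\Bigr),\label{eq:transition}\\
\Ad(b)h&=h-\alpha(h)\frac{e_{-\alpha}}x.\notag
\end{align}
Since \(\alpha\) is simple, the coefficient of \(e_\alpha\) in \(\theta_w(D)\) is \(Dx\).
As \(Dx/x\in\cO\) for all \(D\in\cT\), this gives \(e_{-\alpha}/x\in\cN_w^\vee\).
So \(\Ad(b)\) maps \(\cN_{w'}\) and \(\ft\) into \(\Lambda^0_w\).

An element of \(\Ad(b)\cN_{w'}^\vee\) lies in \(\fn_K^-\), which is orthogonal to \(\fb^-_K\).
By \eqref{eq:transition} it pairs integrally with \(\cN_w\), so it lies in \(\cN_w^\vee\).
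Thus \(\Ad(b)\Lambda^0_{w'}\subset\Lambda_w^0\), and equality holds because both lattices are self-dual.

For \(a\in\ft\) we have \(\Ad(\sigma_1^{-1})a=a-\theta_1(\bar a)\in\Lambda_1^0\).
For \(a\in\fg_{w\Phi^+}\) we have \(\Ad(\sigma_w^{-1})a=-\theta_w(\bar a)\). These two formulas give the remaining assertions.
\end{proof}

The Killing form is unimodular on \(\ft\otimes\cO\). So \(\Lambda=(\ft\otimes\cO)\oplus\Lambda_\Phi\), where \(\Lambda_\Phi\) is a self-dual lattice in \((\fg_\Phi)_K\).
We set \(H=H_{\Lambda_\Phi}\), with respect to the basis \((e_\alpha)\).
By self-duality, \(\Lambda_\Phi/\Lambda_{\Phi\setminus(-J)}\) is dual to \(\Lambda_J\), and
\begin{equation}\label{eq:duality}
H(\Phi)=0,\qquad H(\Phi\setminus(-J))=H(J).
\end{equation}
By definition of the log discrepancy, a local generator of \(K_F^{-1}\) at the center of \(v\) is \(z^{-A(v)}\) times a generator of \(\det\cT\).
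Lemma~\ref{lem:lattice} and the last sentence of Section~\ref{sec:notation} then give
\begin{equation}\label{eq:discrepancy}
A(v)=2v(s_w)+H(w\Phi^+)\qquad\text{for all }w\in W.
\end{equation}

\subsection{The Courant bracket}

The lattice \(\Lambda\) need not be closed under the \(K\)-bilinear Lie bracket of \(\fg_K\). We have the following substitute.

\begin{lem}\label{lem:bracket}
Let \(\fs\subset\fg\) be an isotropic complex subspace. If \(a,b\in\Lambda\cap\fs_K\), then \([a,b]\in\Lambda+\fs_K\).
\end{lem}

\begin{proof}
Write \(\sigma=\sigma_1\) and \(\theta=\theta_1\).
For \(a\in\Lambda\), decompose \(\tilde a=\Ad(\sigma^{-1})a=a_++a_0+a_-\) along \(\fn\oplus\ft\oplus\fn^-\), and define \(D_a\in\cT\) by \(\theta(D_a)=a_+\).
Derivations act on \(\fg_K\) coefficientwise.
We claim that for all \(a,b,c\in\Lambda\),
\begin{equation}\label{eq:courant}
\Theta:=\langle[a,b],c\rangle-\langle D_ab,c\rangle+\langle D_ba,c\rangle-\langle D_ca,b\rangle\in\cO.
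\end{equation}

Let \(\Omega(x,y,y')=\langle[x,y],y'\rangle\), an alternating form.
Since \(\Ad(\sigma^{-1})Da=D\tilde a+[\theta(D),\tilde a]\), we have \(\Theta=\Theta_1+\Theta_2\) with
\begin{align*}
\Theta_1&=\Omega(\tilde a,\tilde b,\tilde c)-\Omega(a_+,\tilde b,\tilde c)-\Omega(\tilde a,b_+,\tilde c)-\Omega(\tilde a,\tilde b,c_+),\\
\Theta_2&=-\langle D_a\tilde b,\tilde c\rangle+\langle D_b\tilde a,\tilde c\rangle-\langle D_c\tilde a,\tilde b\rangle.
\end{align*}
Expand \(\Theta_1\) along \(\fg=\fn\oplus\fb^-\).
A term with \(j\) arguments in \(\fn\) has coefficient \(1-j\), and \(\Omega\) vanishes on both \(\fb^-\) and \(\ft\oplus\fn\).
Therefore \(\Theta_1=-\sum_{\mathrm{cyc}}\langle[a_+,b_+],c_-\rangle\).
The Maurer-Cartan equation reads
\[ -[a_+,b_+]=D_ab_+-D_ba_+-\theta([D_a,D_b]), \]
and \([D_a,D_b]\in\cT\). So, modulo \(\cO\),
\[ \Theta_1\equiv\langle D_ab_+-D_ba_+,c_-\rangle+\langle D_bc_+-D_cb_+,a_-\rangle+\langle D_ca_+-D_ac_+,b_-\rangle. \]
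The \(\ft\)-components contribute elements of \(\cO\) to \(\Theta_2\), so
\begin{align*}
\Theta_2\equiv{}&-\langle D_ab_+,c_-\rangle-\langle D_ab_-,c_+\rangle+\langle D_ba_+,c_-\rangle\\
&+\langle D_ba_-,c_+\rangle-\langle D_ca_+,b_-\rangle-\langle D_ca_-,b_+\rangle.
\end{align*}
Adding, we get
\[ \Theta\equiv-D_a\langle b_-,c_+\rangle+D_b\langle a_-,c_+\rangle-D_c\langle a_-,b_+\rangle\equiv0, \]
which proves \eqref{eq:courant}.

Now suppose \(a,b\in\fs_K\). All their derivatives lie in \(\fs_K\), so the last term of \(\Theta\) vanishes.
As \(\Lambda\) is self-dual, \eqref{eq:courant} gives \([a,b]-D_ab+D_ba\in\Lambda\).
\end{proof}

\subsection{A tensor product inequality}

We need a version of the principle that tensor products preserve semistability.
The proof follows the method of Ramanan-Ramanathan \cite{RR} and Totaro \cite{Tot}.
A set of triples is \emph{free} if any two distinct triples in it differ in at least two positions. The relevance of this condition to moment maps was observed by Franz \cite{Fra}.
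For a function \(y\) on a finite set, we write \(y(J)=\sum_{i\in J}y(i)\).

\begin{lem}\label{lem:tensor}
For \(r=1,2,3\), let \(V_r\) be a complex vector space with a basis and \(\Lambda_r\subset (V_r)_K\) a lattice. Let \(y_r\) be a real function on the basis such that \(y_r(J)\le H_{\Lambda_r}(J)\) for all \(J\).
Let \(\tau\in V_1\otimes V_2\otimes V_3\) be a non-zero tensor with free support which belongs to \(\Lambda_1\otimes\Lambda_2\otimes\Lambda_3\).
Then
\[ y_1(i)+y_2(j)+y_3(k)\le0 \]
for some \((i,j,k)\) in the support of \(\tau\).
\end{lem}

\begin{proof}
The basis tensor indexed by \((i,j,k)\) has weight \((\delta_i,\delta_j,\delta_k)\) under the diagonal torus of \(\prod_r\GL(V_r)\).
Let \(q=(q_1,q_2,q_3)\) be the point of least Euclidean norm in the convex hull of the weights of \(\tau\).
Its coordinates are rational and non-negative, and
\[ q_1(i)+q_2(j)+q_3(k)\ge|q|^2 \]
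on the support of \(\tau\).
Let \(U\) be the span of all basis tensors for which equality holds, and let \(\tau_0\) be the component of \(\tau\) in \(U\).
Then \(q\) lies in the convex hull of the weights of \(\tau_0\).

Let \(M\subset\prod_r\GL(V_r)\) be the block diagonal group whose blocks are the level sets of the \(q_r\). It acts on \(U\).
The point \(q\) defines a rational character \(\chi(m)=\prod_{r,c}\det(m_{r,c})^c\) of \(M\), where \(m_{r,c}\) is the block on which \(q_r=c\).

The closure of the orbit of \([\tau_0]\in\bbP(U)\) under the diagonal torus contains a point \([\tau']\) whose torus moment is \(q\).
The support of \(\tau'\) is free, so the three partial traces of \(\tau'\otimes\overline{\tau'}\) are diagonal matrices.
Hence the moment of \([\tau']\) for \(M\) is also \(q\).
By the Kempf-Ness theorem \cite{KN}, \([\tau']\) is semistable for the linearization twisted by \(\chi\).
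That is, there is a homogeneous polynomial \(\Psi\) on \(U\), of sufficiently divisible degree \(e>0\), with
\[ \Psi(m\cdot u)=\chi(m)^e\,\Psi(u),\qquad\Psi(\tau')\neq0. \]
It follows that \(\Psi(\tau_0)\ne0\).

Choose \(b_r\in\GL((V_r)_K)\) such that \(\Lambda_r=b_r(V_r\otimes\cO)\) and \(b_r\) preserves the coordinate subspaces indexed by \(\{q_r>c\}\) for all \(c\).
Let \(m\in M(K)\) be the block diagonal part of \(b=(b_1,b_2,b_3)\).
The tensor \(b^{-1}\tau\) has coordinates in \(\cO\), and its component in \(U_K\) is \(m^{-1}\tau_0\).
So \(\chi(m)^{-e}\Psi(\tau_0)\in\cO\), and
\begin{align*}
0\ge v(\chi(m))&=\sum_r\int_0^\infty H_{\Lambda_r}(\{q_r>c\})\,dc\\
&\ge\sum_r\int_0^\infty y_r(\{q_r>c\})\,dc=\sum_{r,i}q_r(i)y_r(i).
\end{align*}
The last sum is a convex combination of the numbers \(y_1(i)+y_2(j)+y_3(k)\), taken over the support of \(\tau\).
\end{proof}

\subsection{A linear minorant}

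\begin{prop}\label{prop:minorant}
There is a linear form \(\ell\) on \(\bbR\Phi\) such that \(H(J)\ge\sum_{\alpha\in J}\ell(\alpha)\) for all \(J\subset\Phi\).
\end{prop}

\begin{proof}
Consider the base polytope of the submodular function \(H\):
\[ \cB=\{y:\Phi\to\bbR\mid y(\Phi)=0\text{ and }y(J)\le H(J)\text{ for all }J\}. \]
By Edmonds' theorem \cite{Edm}, for every chain of subsets of \(\Phi\) there is a point of \(\cB\) at which the inequalities of the chain are all equalities.
We must show that \(\cB\) contains the restriction of a linear form.
We use a variant of Fujishige's minimum norm argument \cite{Fuj}.

Choose \(y\in\cB\) and a linear form \(\ell\) so that \(u=y-\ell|_\Phi\) has least Euclidean norm.
The vector \(u\) is unique. It is orthogonal to all linear forms, that is,
\begin{equation}\label{eq:circulation}
\sum_{\alpha\in\Phi}u(\alpha)\,\alpha=0.
\end{equation}
The isometry \(y\mapsto(\alpha\mapsto-y(-\alpha))\) fixes linear forms, and it preserves \(\cB\) by \eqref{eq:duality}.
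By uniqueness, \(u(-\alpha)=-u(\alpha)\).
Thus \(\Sigma=\{\alpha\mid u(\alpha)<0\}\) is disjoint from \(-\Sigma\), and \(\fg_\Sigma\) is isotropic.

The point \(y\) minimizes on \(\cB\) the linear function
\[ y'\longmapsto\sum_\alpha u(\alpha)y'(\alpha)=-\int_{\bbR} y'(\{u<c\})\,dc. \]
Applying Edmonds' theorem to the chain of sublevel sets of \(u\), we see that \(y\) and \(H\) agree on each of these sets. In particular \(y(\Sigma)=H(\Sigma)\).

We claim that \(\Sigma\) is \emph{closed}, meaning that a root which is a sum of two elements of \(\Sigma\) lies in \(\Sigma\).
If not, the Lie bracket defines a non-zero tensor
\[ \tau\in\fg_\Sigma^*\otimes\fg_\Sigma^*\otimes(\fg_\Phi/\fg_\Sigma). \]
Its support consists of the triples \((\alpha,\beta,\alpha+\beta)\) with \(\alpha,\beta\in\Sigma\) and \(\alpha+\beta\in\Phi\setminus\Sigma\), so it is free.
By Lemma~\ref{lem:bracket}, \(\tau\) lies in \(\Lambda_\Sigma^*\otimes\Lambda_\Sigma^*\otimes(\Lambda_\Phi/\Lambda_\Sigma)\).
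Using \(y(\Sigma)=H(\Sigma)\), we find
\begin{align*}
H_{\Lambda_\Sigma^*}(J)&=H(\Sigma\setminus J)-H(\Sigma)\ge-y(J)&&\text{for }J\subset\Sigma,\\
H_{\Lambda_\Phi/\Lambda_\Sigma}(J)&=H(\Sigma\cup J)-H(\Sigma)\ge y(J)&&\text{for }J\subset\Phi\setminus\Sigma.
\end{align*}
Lemma~\ref{lem:tensor} gives a triple in the support with
\[ 0\ge y(\alpha+\beta)-y(\alpha)-y(\beta)=u(\alpha+\beta)-u(\alpha)-u(\beta). \]
The right-hand side is positive by definition of \(\Sigma\). This contradiction proves the claim.

A closed set of roots which is disjoint from its opposite lies in a positive system \cite[VI, \S1.7, Proposition~22]{Bou}, hence in an open half space.
But \eqref{eq:circulation} says that \(\sum_{\alpha\in\Sigma}u(\alpha)\alpha=0\), with all coefficients negative.
So \(\Sigma\) is empty, and \(u=0\).
\end{proof}

\section{Complete flag varieties and flag bundles}\label{sec:flags}

Let \((t_\alpha)_{\alpha\in\Phi^+}\) be independent random variables, uniform on \([-1,1]\), and put \(t_{-\alpha}=-t_\alpha\).
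The random vector \(Z=\sum_{\alpha\in\Phi^+}t_\alpha\alpha\) does not depend on the positive system used in the sum, and its law is absolutely continuous.
Define, for almost every \(\lambda\), the conditional expectations
\[ f_\alpha(\lambda)=\bbE[t_\alpha\mid Z=\lambda]. \]
They satisfy
\begin{equation}\label{eq:sum}
\sum_{\alpha\in w\Phi^+}f_\alpha(\lambda)\,\alpha=\lambda\qquad\text{for all }w\in W.
\end{equation}

\subsection{A bound from the Steinberg module}

We keep the valuation \(v=\ord_E\) and the function \(H\) of Section~\ref{sec:lattice}.
An ordering \(\alpha_1,\dots,\alpha_n\) of a positive system \(w\Phi^+\) is called \emph{admissible} if each set \(I_j=\{\alpha_1,\dots,\alpha_j\}\) is closed.

\begin{prop}\label{prop:steinberg}
The measure \(\DHm\) of \(F\) is the law of \(Z\).
For every admissible ordering and almost every \(\lambda\in\Delta\),
\[ A(v)-S_v(\lambda)\ge\sum_{j=1}^n\bigl(H(I_j)-H(I_{j-1})\bigr)f_{\alpha_j}(\lambda). \]
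\end{prop}

\begin{proof}
Put \(e_j=e_{\alpha_j}\), \(c_j=H(I_j)-H(I_{j-1})\) and \(h=v(s_w)\).
The class of \(z^{c_j}e_j\) generates \(\Lambda_{I_j}/\Lambda_{I_{j-1}}\). By Lemma~\ref{lem:lattice}, we can therefore write
\begin{equation}\label{eq:triangular}
\bar e_j=z^{-c_j}D_j+\sum_{i<j}\varphi_{ij}\,\bar e_i,\qquad D_j\in\cT,\quad\varphi_{ij}\in K.
\end{equation}

\emph{Step 1: reduction modulo \(p\).}
Choose a smooth affine variety \(F'\), with a birational morphism to \(F\), on which \(E\) is a smooth divisor with equation \(z\).
After shrinking \(F'\) around the generic point of \(E\), we may assume the following: the \(D_j\) are regular and preserve the ideal \((z)\), the \(\varphi_{ij}\) are regular outside \(E\), and \(z^{-h}s_w\) trivializes the pullback of \(L\).

The objects \(F\), \(L\), \(s_w\), \(e_j\) are defined over \(\bbZ\).
Spread out the other data, with the properties just listed and the identities \eqref{eq:triangular}, over a finitely generated subring \(\mathbb A\subset\bbC\).
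After localizing \(\mathbb A\), we may assume that \(F'_{\mathbb A}\) and \(E_{\mathbb A}\) are smooth with geometrically integral fibers, and that \(F'_{\mathbb A}\to F_{\mathbb A}\) is birational on each fiber.
For every large prime \(p\) there is a homomorphism \(\mathbb A\to\Bbbk=\overline{\mathbb F}_p\).
Let \(\bar v=\ord_{E_\Bbbk}\).
Then \(\bar v(s_w)=h\), and \(\bar v(D_j\varphi)\ge\bar v(\varphi)\) for all rational functions \(\varphi\) on \(F_\Bbbk\).

Put \(m=(p-1)/2\) and \(V=H^0(F_\Bbbk,L^{p-1})\).
By Kempf vanishing, the weight spaces of \(H^0(F_{\mathbb A},L^{p-1})\) are free and commute with base change.
Vanishing to order at least \(j\) along \(E\) is the kernel condition for a map from such a weight space to the flat \(\mathbb A\)-module \(H^0(F'_{\mathbb A},L^{p-1})/(z^j)\).
The rank of this map can only drop under specialization. Hence
\begin{equation}\label{eq:semicontinuity}
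v(R_{m,\lambda})\le\bar v(V_\lambda)\qquad\text{for every weight }\lambda.
\end{equation}

\emph{Step 2: the Steinberg module.}
The space \(V\) is the Steinberg module. It is free of rank one over the restricted enveloping algebra of the nilpotent Lie algebra spanned by \(e_1,\dots,e_n\) \cite[II.3.18 and II.10.2]{Jan}.
In particular, \(\dim V=p^n\), each \(e_j^p\) acts by zero, and the common kernel of the \(e_j\) is the line spanned by \(s_w^{p-1}\).

For \(0\ne s\in V\), set \(s_0=s\) and define successively
\[ a_j=\max\{a\mid e_j^as_{j-1}\ne0\},\qquad s_j=e_j^{a_j}s_{j-1}. \]
This gives a point \(a(s)=(a_1,\dots,a_n)\) of the box \(\{0,\dots,p-1\}^n\).
As \(I_j\) is closed, \([e_j,e_i]\) lies in the span of \(e_1,\dots,e_{j-1}\) for \(i<j\).
So \(e_j\) preserves the common kernel of \(e_1,\dots,e_{j-1}\), and by induction \(s_j\) is killed by \(e_1,\dots,e_j\).
In particular \(s_n\) is a non-zero multiple of \(s_w^{p-1}\).

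Identify sections with rational functions by dividing by \(s_w^{p-1}\). Then \(e_j\) acts as \(\bar e_j\).
By \eqref{eq:triangular}, it acts as \(z^{-c_j}D_j\) on functions killed by \(\bar e_1,\dots,\bar e_{j-1}\).
Hence \(\bar v(s_j)\ge\bar v(s_{j-1})-a_jc_j\).
Summing over \(j\) and using \(A(v)=2h+\sum_jc_j\) from \eqref{eq:discrepancy}, we obtain
\begin{equation}\label{eq:onesection}
\bar v(s)\le2mh+\sum_ja_jc_j=m\Bigl(A(v)-\sum_jc_j\bigl(1-\tfrac{a_j}m\bigr)\Bigr).
\end{equation}

\emph{Step 3: counting.}
Write \(e^a=e_n^{a_n}\cdots e_1^{a_1}\). The point \(a(s)\) is the lexicographically largest \(a\) such that \(e^as\ne0\).
So the sets \(V_{\le a}=\{s\mid a(s)\le a\}\cup\{0\}\) form a filtration of \(V\) by \(T\)-stable subspaces, and \(e^a\) embeds \(V_{\le a}/V_{<a}\) into the line spanned by \(s_w^{p-1}\).
Since \(\dim V=p^n\), each of these \(p^n\) quotients is a line. Its weight is
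\[ \lambda(a)=(p-1)w\rho-\sum_ja_j\alpha_j=m\sum_j\bigl(1-\tfrac{a_j}m\bigr)\alpha_j. \]

As in \cite{AZ}, choose a basis of \(V_\lambda\) compatible both with this filtration and with the filtration by \(\bar v\).
On this basis, \(s\mapsto a(s)\) is a bijection onto \(\{a\mid\lambda(a)=\lambda\}\).
Let \(\phi\ge0\) be a continuous function. By \eqref{eq:semicontinuity} and \eqref{eq:onesection},
\[ \frac1{mN_m}\sum_\lambda\phi\Bigl(\frac\lambda m\Bigr)v(R_{m,\lambda})\le\frac1{p^n}\sum_a\phi\Bigl(\frac{\lambda(a)}m\Bigr)\Bigl(A(v)-\sum_jc_j\bigl(1-\tfrac{a_j}m\bigr)\Bigr). \]
As \(p\to\infty\), the points \((1-a_j/m)_j\) equidistribute in \([-1,1]^n\).
Counting dimensions shows that \(\DHm\) is the law of \(Z\), and the inequality becomes
\[ \int\phi\,S_v\,d\DHm\le\bbE\Bigl[\phi(Z)\Bigl(A(v)-\sum_jc_jt_{\alpha_j}\Bigr)\Bigr]=\int\phi\,\Bigl(A(v)-\sum_jc_jf_{\alpha_j}\Bigr)d\DHm. \]
Since \(\phi\ge0\) is arbitrary, the proposition follows.
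\end{proof}

\subsection{Choice of the ordering}

The next lemma will show that sorting the roots according to \(f_\alpha(\lambda)\) gives an admissible ordering.
Its proof is a reflection argument of the kind used by Eaton and Perlman \cite{EP}.
We fix a \(W\)-invariant inner product \((\cdot,\cdot)\) on \(\bbR\Phi\) and write \(\gamma^\vee=2\gamma/(\gamma,\gamma)\).

\begin{lem}\label{lem:monotone}
For almost every \(\lambda\in\Delta\), the following holds for the positive system \(\Phi_\lambda^+=\{\alpha\mid(\lambda,\alpha)>0\}\).
For all \(\alpha\in\Phi_\lambda^+\) we have \(f_\alpha(\lambda)\ge0\). If \(\alpha,\beta,\alpha+\beta\in\Phi^+_\lambda\), then
\[ f_{\alpha+\beta}(\lambda)\ge\min\{f_\alpha(\lambda),f_\beta(\lambda)\}. \]
\end{lem}

\begin{proof}
We start with a general observation.
Let \(\gamma\) be a root and let \(J=-J\) be an \(s_\gamma\)-stable set of roots. Put \(Z_J=\frac12\sum_{\alpha\in J}t_\alpha\alpha\).
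Let \(\psi\) be a linear combination of the \(t_\alpha\) with \(\alpha\in J\).
Suppose that \(\bar\psi(\zeta)=\bbE[\psi\mid Z_J=\zeta]\) is odd under \(s_\gamma\), and non-negative where \((\zeta,\gamma)\ge0\). We claim that
\begin{equation}\label{eq:reflection}
\bbE[\psi\mid Z=\lambda]\ge0\qquad\text{for almost every \(\lambda\) with }(\lambda,\gamma)>0.
\end{equation}

Let \(\Gamma\) be an independent standard Gaussian vector and \(\varepsilon>0\).
The vector \(Z-Z_J+\varepsilon\Gamma\) is independent of \((t_\alpha)_{\alpha\in J}\). Its density \(k\) is \(s_\gamma\)-invariant, and log-concave by Prékopa's theorem \cite{Pre}.
So on each line parallel to \(\gamma\), the function \(k\) is a non-increasing function of the distance to \(\gamma^\perp\).
For \((\lambda,\gamma)>0\), it follows that \(\bar\psi(\zeta)\bigl(k(\lambda-\zeta)-k(\lambda-s_\gamma\zeta)\bigr)\ge0\).
As the law of \(Z_J\) is \(s_\gamma\)-invariant, we get \(\bbE[\bar\psi(Z_J)k(\lambda-Z_J)]\ge0\).
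Integrate this against a continuous function \(\phi(\lambda)\ge0\) with compact support in \(\{(\lambda,\gamma)>0\}\). This gives \(\bbE[\psi\,\phi(Z+\varepsilon\Gamma)]\ge0\), and \eqref{eq:reflection} follows as \(\varepsilon\to0\).

We apply \eqref{eq:reflection} three times.
First, the choice \(J=\{\pm\gamma\}\) and \(\psi=t_\gamma\) proves that \(f_\gamma(\lambda)\ge0\) for \(\gamma\in\Phi_\lambda^+\).

Second, suppose that \(\alpha+\beta\) is a root and \(|\alpha|<|\beta|\).
Then \(|\alpha+\beta|\le|\beta|\), so \((\alpha,\beta^\vee)=-1\) and \(s_\beta\alpha=\alpha+\beta\).
Take \(\gamma=\beta\), \(J=\{\pm\alpha,\pm(\alpha+\beta)\}\) and \(\psi=t_{\alpha+\beta}-t_\alpha\).
Here \(\psi=(Z_J,\beta^\vee)\), so the hypothesis holds, and \(f_{\alpha+\beta}(\lambda)\ge f_\alpha(\lambda)\).

Third, suppose that \(\gamma=\alpha+\beta\) is a root and \(|\alpha|=|\beta|\).
Then \((\alpha,\gamma^\vee)=(\beta,\gamma^\vee)=1\) and \(s_\gamma\alpha=-\beta\).
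Take \(J=\{\pm\alpha,\pm\beta,\pm\gamma\}\) and \(\psi=2t_\gamma-t_\alpha-t_\beta\).
We have \(Z_J=x\alpha+y\beta\) with \(x=t_\alpha+t_\gamma\) and \(y=t_\beta+t_\gamma\). Thus \((Z_J,\gamma^\vee)=x+y\) and \(\psi=4t_\gamma-x-y\).
Given \((x,y)\), the variable \(t_\gamma\) is uniform on \([\max(0,x,y)-1,\ \min(0,x,y)+1]\). Hence
\[ \bar\psi=x+y-2\med(0,x,y), \]
where \(\med\) denotes the median.
This function is odd under \((x,y)\mapsto(-y,-x)\).
When \(x+y\ge0\), it equals \(|x-y|\) if \(x,y\ge0\), and \(x+y\) otherwise, so it is non-negative.
We conclude that \(2f_{\alpha+\beta}(\lambda)\ge f_\alpha(\lambda)+f_\beta(\lambda)\).
\end{proof}

\subsection{The main inequality}

We can now prove Theorem~\ref{thm:key}.
By scaling, we may assume that \(v=\ord_E\). Let \(\ell\) be given by Proposition~\ref{prop:minorant}.
There are finitely many admissible orderings. So at almost every \(\lambda\), the identity \eqref{eq:sum}, Lemma~\ref{lem:monotone} and all the inequalities of Proposition~\ref{prop:steinberg} hold simultaneously.

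Fix such a \(\lambda\). Order \(\Phi^+_\lambda\) by decreasing value of \(f_\alpha(\lambda)\), breaking ties by decreasing height.
By Lemma~\ref{lem:monotone}, a root \(\alpha+\beta\) comes before the later of \(\alpha\) and \(\beta\), so this ordering is admissible.
Write \(f_j=f_{\alpha_j}(\lambda)\) and \(f_{n+1}=0\). All the differences \(f_j-f_{j+1}\) are non-negative, and summation by parts gives
\begin{align*}
A(v)-S_v(\lambda)&\ge\sum_{j=1}^n(f_j-f_{j+1})H(I_j)\\
&\ge\sum_{j=1}^n(f_j-f_{j+1})\sum_{i\le j}\ell(\alpha_i)=\ell\Bigl(\sum_jf_j\alpha_j\Bigr)=\ell(\lambda).
\end{align*}

Suppose that equality holds almost everywhere. Since \(\bbE[Z]=0\), we get \(\beta_1(v)=0\) for the constant weight.
The manifold \(F\) is Kähler-Einstein, hence K-polystable \cite{Ber}.
By \cite[Theorem~4.1]{BX}, a divisorial valuation with \(\beta_1(v)=0\) on a K-semistable Fano variety induces a special test configuration with vanishing Donaldson-Futaki invariant.
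Its central fiber is then isomorphic to \(F\).
The test configuration is \(T\)-equivariant, and \(T\) acts on the central fiber with finite kernel, hence through a maximal torus of its automorphism group.
So the commuting \(\bbC^*\)-action on the central fiber factors through this torus.
This means that \(v\) is linear, and Theorem~\ref{thm:key} is proved.

\subsection{Split flag bundles}

We turn to Theorem~\ref{thm:bundles}. Let \(\pi:X=\mathcal P\times_{\bar T}F\to Y\) be as in its statement.

\subsubsection{Weight spaces}

We have
\[ \pi_*K_X^{-m}=\bigoplus_\lambda R_{m,\lambda}(F)\otimes K_Y^{-m}\otimes\mathcal P_\lambda, \]
where \(\mathcal P_\lambda\) is the toric line bundle associated with \(\mathcal P\) and \(\lambda\).
The preimage of the open orbit of \(Y\) is equivariantly isomorphic to \(T_Y\times F\).
Let \(\Omega_Y\) be the invariant volume form on \(T_Y\), and \(\chi^u\) the monomial of weight \(u\).
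The weight space \(R_{m,(u,\lambda)}(X)\) is equal to \(\chi^u\Omega_Y^{-m}\otimes R_{m,\lambda}(F)\) if \((u,\lambda)/m\) lies in a certain polyhedron \(Q\), and is zero otherwise.
The polyhedron \(Q\) is defined by one affine inequality for each toric divisor of \(Y\), and each of these inequalities involves \(u\) non-trivially.

In particular the boundary of \(Q\) is negligible for \(du\otimes\DHm_F\). It follows that \(\DHm_X\) is proportional to \(\mathbf 1_Q\,du\otimes\DHm_F\).
Since \(K_X^{-1}\) is ample, the polytope \(\Delta_X\) has non-empty interior and projects onto \(\Delta_F\).
So the image of \(\DHm_X\) on \(\Delta_F\) has the same null sets as \(\DHm_F\).

\subsubsection{Invariant valuations}

Let \(v\) be a \(\bbT\)-invariant divisorial valuation on \(X\).
Its restriction \(v_0\) to \(\bbC(F)\) is \(T\)-invariant, and is either divisorial or trivial. Moreover, there is a linear form \(\eta\) such that
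\[ v\Bigl(\sum_u\chi^u\varphi_u\Bigr)=\min_u\bigl(\eta(u)+v_0(\varphi_u)\bigr),\qquad\varphi_u\in\bbC(F), \]
see \cite[Lemmas~4.1 and~4.2]{BHJ}.
Thus \(v\) is a monomial valuation on the product of a toric model of \(Y\) with a model of \(F\) containing the divisor of \(v_0\).
The log canonical bundle of this product is generated by the wedge product of \(\Omega_Y\) with a generator of the log canonical bundle of the second factor.
For a section \(s\) of \(K_X^{-m}\), the number \(v(s)-mA_X(v)\) is the value of \(v\) on the pairing of \(s\) with the \(m\)-th power of such a generator, and likewise on \(F\). Therefore
\begin{equation}\label{eq:twist}
v(\chi^u\Omega_Y^{-m}\otimes s)-mA_X(v)=\eta(u)+v_0(s)-mA_F(v_0)
\end{equation}
for \(s\in R_m(F)\), with the convention \(A_F(v_0)=0\) if \(v_0\) is trivial.

Passing to the limit and applying Theorem~\ref{thm:key} to \(v_0\), we get
\[ A_X(v)-S_v(u,\lambda)=A_F(v_0)-S_{v_0}(\lambda)-\eta(u)\ge\ell(\lambda)-\eta(u) \]
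almost everywhere on \(\Delta_X\), where \(\ell=0\) if \(v_0\) is trivial.
The right-hand side is linear, so \(\beta_g(v)\ge0\) for every balanced weight \(g\).

If \(\beta_g(v)=0\), then \(A_F(v_0)-S_{v_0}=\ell\) almost everywhere on \(\Delta_F\).
So \(v_0\) is linear or trivial, and \(v\) is linear by \eqref{eq:twist}.
Hence the only equivariant special test configurations with vanishing invariant are the products coming from \(\bbT\), and \(X\) is \(g\)-K-polystable.

Balanced weights exist, because \(0\) is interior to \(\Delta_X\).
A one-parameter subgroup of \(\Aut(X)\) commuting with \(\bbT\) and its inverse define product test configurations with opposite invariants.
Both invariants must vanish, so the subgroup lies in \(\bbT\). Thus \(\bbT\) is maximal, and the proof of Theorem~\ref{thm:bundles} is complete.

\subsubsection{Canonical metrics}

Let \(d=\dim X\), and denote by \(\mu\) the variable in \(\Delta_X\).
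By Theorems~\ref{thm:bundles} and~\ref{thm:YTD}, every balanced weight has a soliton.
The constant weight is balanced when the Futaki invariant vanishes.
The weight \(e^{\xi(\mu)}\) is balanced when the linear form \(\xi\) minimizes the proper convex function \(\int e^{\xi}\,d\DHm_X\), and this gives a Kähler-Ricci soliton.
Similarly, the volume function \(\int(1+\xi)^{-d-1}d\DHm_X\) attains its minimum on the set of \(\xi\) such that \(1+\xi>0\) on \(\Delta_X\) \cite{MSY}.
At the minimum, the weight \((1+\xi(\mu))^{-d-2}\) is balanced.
A soliton for this weight yields a Ricci-flat Kähler cone metric on the canonical cone \cite[Proposition~2]{AJL}.
Corollary~\ref{cor:metrics} follows.

\section{The other homogeneous manifolds}\label{sec:other}

A product of projective spaces and complete flag varieties is a trivial flag bundle over a toric manifold.
So (3) implies (1) in Theorem~\ref{thm:classification}, and clearly (1) implies (2).
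It remains to destabilize all other homogeneous manifolds. For quadrics this was done in \cite{Del24}, with a different valuation.

\subsection{A destabilizing Schubert divisor}

Write \(X=G/P\), where \(G\) is the simply connected cover of the semisimple group \(\Aut^0(X)\).
The parabolic subgroup \(P\) corresponds to a set of marked nodes of the Dynkin diagram, all nodes being marked when \(P\) is a Borel subgroup.
The module \(R_m\) is irreducible of highest weight \(m\kappa\), where
\[ \kappa=2\rho-2\rho_P=\sum_{i\text{ marked}}b_i\varpi_i. \]
Here the \(\varpi_i\) are the fundamental weights and \(2\rho_P\) is the sum of the positive roots of the Levi subgroup.
Thus \(b_i\ge2\), and \(b_i\ge3\) if the marked node \(i\) is adjacent to an unmarked node.
The polytope \(\Delta\) is the convex hull of \(W\kappa\).
For a marked node \(i\), set
\[ M_i=(\kappa,\varpi_i),\qquad M_i^*=(\kappa,-w_0\varpi_i), \]
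where \(w_0\) is the longest element of \(W\). Both numbers are positive.

\begin{lem}\label{lem:unstable}
If \((b_i-1)M_i^*>M_i\) for some marked node \(i\), then \(X\) is \(g\)-K-unstable for some balanced weight \(g\).
\end{lem}

\begin{proof}
We drop the index \(i\).
Let \(E\) be the Schubert divisor defined by the highest weight vector \(s_\varpi\) of the fundamental module \(V(\varpi)\). Let \(v=\ord_E\), so that \(A(v)=1\).

The space \(R_m\) is spanned by products of weight vectors of fundamental modules, with \(mb_j\) factors from \(V(\varpi_j)\).
Every weight \(\nu\) of \(V(\varpi_j)\) satisfies \((\nu,\varpi)\le(\varpi_j,\varpi)\).
Moreover there is \(c>0\) such that every weight \(\nu\neq\varpi\) of \(V(\varpi)\) satisfies \((\nu,\varpi)\le(\varpi,\varpi)-c\).
So in a product of weight \(m\lambda\), at most \(m(M-(\lambda,\varpi))/c\) of the factors from \(V(\varpi)\) are not multiples of \(s_\varpi\). Hence
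\[ S_v(\lambda)\ge\phi(\lambda):=\max\Bigl\{0,\ b-\frac{M-(\lambda,\varpi)}c\Bigr\}. \]

Averaging \(\kappa\) and \(w_0\kappa\) over the stabilizer of \(\varpi\) in \(W\) shows that \(\Delta\) contains the points
\[ \lambda_+=M\varpi/|\varpi|^2,\qquad\lambda_-=-M^*\varpi/|\varpi|^2. \]
The probability measure \((M^*\delta_{\lambda_+}+M\delta_{\lambda_-})/(M+M^*)\) has barycenter zero.
It is a weak limit of probability measures \(g_k\DHm\) with \(g_k\) smooth and positive.
We can take the \(g_k\) balanced. Indeed, fix finitely many weights whose barycenters contain \(0\) in the interior of their convex hull. Then correct \(g_k\) by a non-negative combination of them, with coefficients tending to zero, and renormalize.
Since \(\phi\) is continuous and non-negative, and \(\phi(\lambda_+)=b\), we obtain
\[ \limsup_k\beta_{g_k}(v)\le1-\frac{bM^*}{M+M^*}<0.\qedhere \]
\end{proof}

\subsection{Verification of the numerical condition}

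The condition of Lemma~\ref{lem:unstable} only involves the simple factor of \(G\) containing the node \(i\).
So we assume that \(G\) is simple, that \(P\) is not a Borel subgroup, and that \(X\) is not a projective space. We must find a node satisfying the condition.

\subsubsection{Types other than \(A\)}

Choose a marked node \(i\) adjacent to an unmarked one. Then \(b_i\ge3\), so it is enough to have \(M_i<2M_i^*\).
This is clear when \(-w_0\varpi_i=\varpi_i\).
The remaining cases are of type \(D_r\) with \(r\ge5\) odd, or of type \(E_6\). For these we use the inverse Cartan matrices in \cite{Bou}.

In type \(D_r\), the node \(i\) is a spinor node, and
\[ (\varpi_j,\varpi_i)\le\frac r{r-2}\,(\varpi_j,-w_0\varpi_i)\qquad\text{for all }j. \]
Hence \(M_i<2M_i^*\).

In type \(E_6\), the involution \(-w_0\) exchanges the nodes \(1,6\) and the nodes \(3,5\). The corresponding rows of three times the inverse Cartan matrix are
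\begin{align*}
1&:\ (4,3,5,6,4,2),& 3&:\ (5,6,10,12,8,4),\\
6&:\ (2,3,4,6,5,4),& 5&:\ (4,6,8,12,10,5).
\end{align*}
So \(M_i<2M_i^*\), unless \(i\in\{1,6\}\) is the only marked node.
In that case \(M_i=2M_i^*\) and \(b_i=12\), and the condition holds as well.

\subsubsection{Type \(A\)}

Let \(X\) be the variety of flags in \(\bbC^r\) with blocks of sizes \(n_1,\dots,n_s\).
The marked nodes are the partial sums \(k=n_1+\dots+n_j\) with \(0<j<s\), and \(b_k=n_j+n_{j+1}\).
For the standard inner product, the function \(k\mapsto(\kappa,\varpi_k)\) equals \(k(r-k)\) at \(0\), at \(r\) and at the marked nodes, and it is affine in between.
Also, \(-w_0\varpi_k=\varpi_{r-k}\).

If \(s=2\), then \(X\) is a Grassmannian, and we may assume \(2\le k\le r/2\).
We have \(b_k=r\), \(M_k=k(r-k)\) and \(M_k^*=k^2\). The condition reads \((r-1)k>r-k\), which holds because \(k\ge2\).

If \(s\ge3\), let \(n_*\ge2\) be the largest block size. Choose a marked node \(k\) at an end of a block of that size, so that \(b_k-1\ge n_*\).
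If \(r-k\) is marked, then \(M_k^*=M_k\) and we are done.
Otherwise \(r-k\) cuts some block into two parts of sizes \(x\) and \(y\), with \(1\le x,y\le n_*-1\).
Let \(a\) and \(c\) be the total sizes of the blocks before and after this block. Then \(a+c\ge2\), and
\[ M_k=(a+x)(c+y),\qquad M_k^*=M_k-xy. \]
It follows that
\[ \frac{M_k}{xy}=\Bigl(1+\frac ax\Bigr)\Bigl(1+\frac cy\Bigr)\ge1+\frac2{n_*-1}>\frac{n_*}{n_*-1}. \]
This is equivalent to \(n_*M_k^*>M_k\), which gives the condition.
We have shown that (2) implies (3) in Theorem~\ref{thm:classification}.

\subsection{Strictly semistable weights}

Let \(X\) be homogeneous and \(g\)-K-unstable for a balanced weight \(g\). Consider the balanced weights \(g_t=(1-t)+tg\) for \(t\in[0,1]\).
The set of \(t\) for which \(X\) is \(g_t\)-K-polystable contains \(0\) and not \(1\).
It is open, because the existence of a soliton is an open condition on balanced weights \cite[Theorem~1.1]{ALL}.
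Let \(t_0>0\) be the smallest point of its complement.
Since \(\beta_{g_t}(v)\) is continuous in \(t\) for each \(v\), the manifold \(X\) is \(g_{t_0}\)-K-semistable, and it is not \(g_{t_0}\)-K-polystable.
This establishes the last assertion of Theorem~\ref{thm:classification}.

\begin{thebibliography}{BLXZ23}

\bibitem[AZ22]{AZ} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022).

\bibitem[AJL23]{AJL} V.~Apostolov, S.~Jubert and A.~Lahdili, \emph{Weighted K-stability and coercivity with applications to extremal Kähler and Sasaki metrics}, Geom. Topol. 27 (2023); arXiv:2104.09709.

\bibitem[ALL24]{ALL} V.~Apostolov, A.~Lahdili and E.~Legendre, \emph{From Kähler Ricci solitons to Calabi-Yau Kähler cones}, arXiv:2412.02564.

\bibitem[Ber16]{Ber} R.~Berman, \emph{K-polystability of \(\mathbb Q\)-Fano varieties admitting Kähler-Einstein metrics}, Invent. Math. 203 (2016).

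\bibitem[BLXZ23]{BLXZ} H.~Blum, Y.~Liu, C.~Xu and Z.~Zhuang, \emph{The existence of the Kähler-Ricci soliton degeneration}, Forum Math. Pi 11 (2023).

\bibitem[BX19]{BX} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[BHJ17]{BHJ} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et algèbres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[Del20]{Del20} T.~Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. Éc. Norm. Supér. 53 (2020).

\bibitem[Del24]{Del24} T.~Delcroix, \emph{Weight sensitivity in K-stability of Fano varieties}, arXiv:2411.07864.

\bibitem[Dem77]{Dem} M.~Demazure, \emph{Automorphismes et déformations des variétés de Borel}, Invent. Math. 39 (1977).

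\bibitem[EP77]{EP} M.~Eaton and M.~Perlman, \emph{Reflection groups, generalized Schur functions, and the geometry of majorization}, Ann. Probab. 5 (1977).

\bibitem[Edm70]{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970.

\bibitem[FT03]{FT} N.~Fakhruddin and V.~Trivedi, \emph{Hilbert-Kunz functions and multiplicities for full flag varieties and elliptic curves}, J. Pure Appl. Algebra 181 (2003).

\bibitem[Fra02]{Fra} M.~Franz, \emph{Moment polytopes of projective \(G\)-varieties and tensor products of symmetric group representations}, J. Lie Theory 12 (2002).

\bibitem[Fuj80]{Fuj} S.~Fujishige, \emph{Lexicographically optimal base of a polymatroid with respect to a weight vector}, Math. Oper. Res. 5 (1980).

\bibitem[FOW09]{FOW} A.~Futaki, H.~Ono and G.~Wang, \emph{Transverse Kähler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. 83 (2009).

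\bibitem[HL23]{HL23} J.~Han and C.~Li, \emph{On the Yau-Tian-Donaldson conjecture for generalized Kähler-Ricci soliton equations}, Comm. Pure Appl. Math. 76 (2023).

\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[KN79]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Li21]{Li} C.~Li, \emph{Notes on weighted Kähler-Ricci solitons and application to Ricci-flat Kähler cone metrics}, arXiv:2107.02088.

\bibitem[LBM09]{LBM} D.~Li-Bland and E.~Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009); arXiv:0811.4554.

\bibitem[MSY08]{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, \emph{Sasaki-Einstein manifolds and volume minimisation}, Comm. Math. Phys. 280 (2008).

\bibitem[Miy87]{Miy} Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, in Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987.

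\bibitem[Pan23]{Pan} S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant}, arXiv:2311.00989.

\bibitem[PS10]{PS} F.~Podestà and A.~Spiro, \emph{Kähler-Ricci solitons on homogeneous toric bundles}, J. Reine Angew. Math. 642 (2010).

\bibitem[Pre73]{Pre} A.~Prékopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973).

\bibitem[RR84]{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. 36 (1984).

\bibitem[Tot96]{Tot} B.~Totaro, \emph{Tensor products in \(p\)-adic Hodge theory}, Duke Math. J. 83 (1996).

\bibitem[Wan24]{Wang} L.~Wang, \emph{A valuative criterion of K-polystability}, arXiv:2406.06176.

\bibitem[WZ04]{WZ} X.-J.~Wang and X.~Zhu, \emph{Kähler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004).

\end{thebibliography}

\end{document}
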